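# Gale duality and mutations of dimer integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higashitani and Nakajima realised mutations of lattice polygons by deformations of consistent dimer models. We lift their theorem from polygons to integrable systems. For decorated polygons with any number of decorated sides, we construct Hamiltonian reductions of the Goncharov–Kenyon system. We prove the dimension and rank formulas conjectured by Bershtein, Gavrylenko, Marshakov and Semenyakin, and we show that polygon mutations lift to explicit birational Poisson isomorphisms of the reduced systems.

## 1. Introduction

### Previous results

Higashitani and Nakajima [HN, Theorem 8.3] deform a consistent dimer model so that its polygon undergoes a combinatorial mutation [ACGK]. Their construction requires zigzag paths of "type I". In general it adds edges and then deletes edges non-canonically. It does not involve edge weights.

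With weights, a dimer model is an integrable system [GK]. Bershtein, Gavrylenko, Marshakov and Semenyakin lift the deformation to weights for a zigzag path of length four [BGMS, Proposition 3.3]. For the general case they propose Hamiltonian reductions labelled by *decorated polygons*, which carry a partition of the lattice length of each side. They conjecture [BGMS, (1.1), (1.2)] that the reduced phase space has

$$\dim=2\operatorname{Area}(N)-1-\sum(h^2-1),\qquad \operatorname{rank}=2I-\sum h(h-1).\tag{1}$$

Here $h$ runs over all parts and $I$ is the number of interior lattice points of the polygon $N$. They also conjecture that mutations give isomorphisms of reduced systems. They treat the $q$-Painlevé cases and announce further results, mostly for one decorated side, with proofs postponed.

Such equivalences, starting from an undecorated polygon, are also studied in the physics literature [KLS, KLLS]. A direct construction for decorated polygons is described as open in [FR, §3.1]. I know of no general proof of these conjectures.

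### Definitions

A dimer model is a finite bipartite graph $\Gamma$ on $\mathbb R^2/\mathbb Z^2$ whose faces are discs. We allow 2-valent vertices. A zigzag path turns maximally right at white vertices and maximally left at black ones. Its *strand* is a nearby curve crossing each of its edges, with its white vertices on the left and its black vertices on the right. We take strands in the universal cover.

The model is *consistent* if no strand is closed or crosses itself, and any two strands meet their common edges in opposite orders. The homology classes of the zigzag paths, called *slopes*, are then the primitive counterclockwise boundary vectors of a polygon $N$. Up to a quarter turn, this is the perfect matching polygon of [HN].

A weighting assigns $K_e\in\mathbb C^*$ to each edge, with Kasteleyn signs absorbed. Weightings modulo gauge form the Poisson torus $X=H^1(\Gamma,\mathbb C^*)$. The Kasteleyn matrix $K$ has entries in $\Lambda=\mathbb C[\mathbb Z^2]$, and we put $P=\det K$. The symbol $\doteq$ means equality up to a unit. The *Hamiltonians* are the coefficients of $P$ divided by the coefficient at a fixed vertex of $N$.

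A *decoration* is a translation-invariant partition of the strands into *bundles*, which are finite sets of consecutive strands of equal slope. We count bundles up to translation. Their sizes $h_A$ decorate $N$. Put

$$d=\sum_A\binom{h_A}2,\qquad g=I-d .$$

The *strip* of a bundle $A$ is the subgraph induced on the vertices on or between its paths. Let $x$ be translation by its slope, and let $K_A(x)$ be the Kasteleyn matrix of the strip over $\mathbb C[x^{\pm1}]$. Call $A$ *resonant* if $K_A(c_A)$ has corank $h_A$ for some $c_A\in\mathbb C^*$. This is automatic if $h_A=1$.

Let $Z\subset X$ be the locus where all bundles are resonant. An irreducible component of $Z$ is *regular* if $P$ is irreducible at its general point.

To define mutation, take a bundle $A$ of size $r$ and choose coordinates in which its slope is $u=(0,1)$. Let $n$ be the horizontal width of $N$. As in [HN, Setting 6.1], assume $0<r<n$, and put $s=n-r$. The mutated polygon $N'$ is obtained by replacing $r$ slopes $u$ by $s$ slopes $-u$, and each slope $(-a,b)$ with $a>0$ by $(-a,b+a)$. This is the combinatorial mutation with the origin at lattice distance $r$ from the side of slope $u$.

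### Results

**Theorem A.** Let $\Gamma$ be any consistent dimer model and let $A$ be as above. After spider moves and moves at 2-valent vertices, $A$ is the set of vertical paths of a honeycomb band of order $r$ and period $n$ (see §5). Replacing such a band by the mirror band of order $s$ gives a consistent model $\Gamma'$ with polygon $N'$. Repeating the replacement at the new band undoes it, up to a Dehn twist.

No type I hypothesis and no corrective steps are needed. On a band, the replacement is the basic operation (zig-1)–(zig-3) of [HN]. The main new results are the next two theorems.

**Theorem B.** Let $\Gamma$ be any decorated consistent dimer model.

1. Each regular component $Z_0$ is coisotropic. The rational functions on $Z_0$ that are constant along its characteristic foliation form a Poisson field $\mathcal R(Z_0)$ of rank $2g$ and transcendence degree
$$2\operatorname{Area}(N)+1-\sum_A(h_A^2-1).$$
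It contains the Hamiltonians, and they commute.
2. Moves induce bijections of regular components and isomorphisms of these Poisson fields.
3. Suppose some irreducible curve with Newton polygon $N$ meets the toric boundary exactly in ordinary $h_A$-fold points, one on the appropriate divisor for each bundle $A$. Then there is a regular component that is completely integrable: $g$ of the Hamiltonians are independent on a general reduced symplectic leaf.

**Theorem C.** Decorate $\Gamma'$ by the new bundle of size $s$ and the images of the other bundles. There is a bijection $Z_0\leftrightarrow Z_0'$ between the regular components for $\Gamma$ and $\Gamma'$, together with Poisson isomorphisms $\mathcal R(Z_0)\cong\mathcal R(Z_0')$.

Let $y$ be translation by $(-1,0)$, and write $P\doteq\sum_{k=0}^nP_k(x)y^k$. Under these isomorphisms,

$$P'\doteq\sum_{k=0}^n(1-x/c_A)^{k-r}P_k(x)\,y^k.\tag{2}$$

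In particular, complete integrability is preserved.

The phase spaces of [BGMS] are further divided by the torus $(\mathbb C^*)^2$ that rescales $x$ and $y$. This torus acts on the Casimirs $(c_A)$ with finite stabilisers, so the quotient lowers the dimension by two and keeps the rank. Thus Theorem B gives (1).

For the trivial decoration, $Z=X$. Hence the Goncharov–Kenyon system of $N$ is birationally Poisson isomorphic to a reduced system for every decorated polygon reached from $N$ by these mutations.

I do not prove the further conjecture of [BGMS] that the reduced spaces carry cluster structures. Nor do I claim that the regular component is unique.

## 2. Preliminaries

We use the following known facts about consistent models.

**(F1)** For every weighting, $N$ is the Newton polygon of $P$. Zigzag paths in the cover are simple, and two of the same slope have no common vertex. See [GK] and [HN, §3].

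**(F2)** Deleting the vertices of all zigzag paths of one slope leaves a graph with a unique perfect matching. This follows from [HN, Proposition 3.6 and Lemma 3.8].

**(F3)** [GK] We have $\dim X=2\operatorname{Area}(N)+1$. Covectors on $X$ are cycles $\alpha=(\alpha_e)$, with $\sum_{e\ni v}\alpha_e=0$ at each vertex $v$, acting by $\dot K\mapsto\sum\alpha_e\dot K_e/K_e$. The Poisson bivector is

$$\Pi=\sum_{w\text{ white}}\Pi_w-\sum_{b\text{ black}}\Pi_b,\qquad \Pi_v(\alpha,\beta)=\tfrac12\sum_{i<j}(\alpha_i\beta_j-\alpha_j\beta_i),\tag{3}$$

where the edges at $v$ are numbered counterclockwise. It has rank $2I$. Its kernel is spanned by the zigzag cycles, whose only relation is that their sum is zero. The Hamiltonians commute.

Formula (3) gives $\Pi(\partial f,\beta)=\sum_{e\in\partial f}\beta_e$ for a face $f$. So the Hamiltonian field of $\sum H_f\,\partial f$ is, up to an overall sign,

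$$\dot K_e=-(H_f+H_{f'})K_e,\tag{4}$$

where $f,f'$ are the faces adjacent to $e$.

**(F4)** Moves induce birational Poisson maps preserving $P$ up to units. Models with the same polygon are related by moves ([GK, Theorem 2.5]; see also [GG]). Given integers $k_u$ with sum zero, indexed by the distinct slopes, some sequence of moves and isotopies from $\Gamma$ to itself shifts the strands of each slope $u$ by $k_u$ places. This last statement is the surjectivity part of the main theorem of [GI].

Let $V$ be the vector space generated by symbols $v_b$, one for each black vertex of the cover, with a relation $\sum_{e=wb}K_ev_b=0$ for each white vertex $w$. It is the $\Lambda$-module presented by $K$.

For a strand $\zeta$, let $B(\zeta)$ be the set of black vertices on its path or to its left. Equivalently, these are the neighbours of the white vertices to its left. Put

$$F(\zeta)=\operatorname{span}\{v_b:b\in B(\zeta)\}.$$

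Compare the vector-relation configurations of [AGPR] and the spectral sheaves of [TWZ].

Fix a slope $u$. Number its strands $\zeta_j$ from left to right and put $F_j=F(\zeta_j)$. Let $x$ be translation by $u$, and let $y$ be a leftward translation completing it to a basis.

**Lemma 1.**

(a) The quotient $F_j/F_{j-1}$ is one-dimensional, spanned by $v_b$ for any black $b$ on $\zeta_j$. On it $x$ acts by a Casimir $c_{\zeta_j}$, the alternating product of the weights along $\zeta_j$ up to sign. If $b$ is to the left of the strand $\zeta_j$, then $v_b\in F_{j-1}$.

(b) For $A=\{\zeta_1,\dots,\zeta_h\}$, the matrix $K_A(x)$ is square, presents $F_h/F_0$, and has determinant $\doteq\prod_j(x-c_{\zeta_j})$.

(c) We have $P\doteq\prod_\zeta(x-c_\zeta)+yQ$ with $Q\in\mathbb C[x^{\pm1},y]$, where $\zeta$ runs over the zigzag paths of slope $u$ on the torus.

*Proof.* Let $U_j$ be the set of vertices strictly between the paths $\zeta_{j-1}$ and $\zeta_j$. Order the vertices in blocks $\dots,U_j,\zeta_j,U_{j+1},\dots$. An edge crossing a strand belongs to its path. Hence every neighbour of a white vertex lies in the same block or an earlier one, and $K$ is block triangular over $\mathbb C[x^{\pm1}]$.

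The block $U_j$ is invertible by (F2). The block $\zeta_j$ is a cycle, with determinant $\doteq x-c_{\zeta_j}$, and its relations make all its black generators proportional with invertible ratios. All diagonal blocks are thus injective, which gives (a) and (b). For (c), use a fundamental domain consisting of consecutive blocks. ∎

The proof works for invertible weights in any commutative $\mathbb C$-algebra, with "free of rank one" in (a). In particular it works over the dual numbers.

## 3. The resonant locus

Let $A=\{\zeta_1,\dots,\zeta_h\}$ and $M=M_A=F_h/F_0$. Choose a black vertex $b_j$ on each $\zeta_j$. The classes $\mathbf e_j$ of the $v_{b_j}$ form a basis of $M$, with dual basis $\phi_j$. In this basis $x$ acts by an upper triangular matrix $m$ that depends regularly on the weights. By Lemma 1(b), **$A$ is resonant exactly when $m$ is scalar.**

Suppose $m=c$. For a black vertex $b$ in the strip, let $\bar v_b$ be its class in $M$. Put $\bar v_b=0$ for all other black vertices, and write $\phi_i(b)=\phi_i(\bar v_b)$.

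Let $\Psi$ be the left kernel of $K_A(c)$, which has dimension $h$. We regard its elements as functions $\psi$ on the white vertices of the strip, extended by zero, with $\psi(w+u)=c^{-1}\psi(w)$. The $M$-valued flow $\psi(w)K_e\bar v_b$ is $u$-periodic and divergence-free. Its flux along the strip is

$$\mu(\psi)=\pm c\,\psi K_A'(c)\bar v\in M .$$

**Lemma 2.** The map $\mu:\Psi\to M$ is bijective. Put $\psi_j=\mu^{-1}(\mathbf e_j)$, and let $\omega_{ij}$ be the cycle $\psi_j(w)K_e\phi_i(b)$ on $\Gamma$. Then $dm_{ij}=\pm c\,\omega_{ij}$.

*Proof.* Suppose $\mu(\psi)=0$ with $\psi\ne0$. Then $\psi K_A'(c)$ vanishes on the right kernel of $K_A(c)$, so it equals $-\tilde\psi K_A(c)$ for some $\tilde\psi$. Hence

$$(\psi+(x-c)\tilde\psi)K_A(x)=O((x-c)^2).$$

As the corank is $h$, the determinant then vanishes to order at least $h+1$. This contradicts Lemma 1(b).

For the second claim, differentiate the relations $K_A(m)\bar v=0$ and multiply by $\psi$. This gives $\dot m\,(\psi K_A'(c)\bar v)+\psi\dot K_A(c)\bar v=0$. ∎

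The next lemma says that the constraints move the flag in $M$ while preserving $V$ and all other subspaces $F(\gamma)$. The formula used is an infinitesimal form of the classical binary Darboux transformation.

**Lemma 3.** For $i<j$, the Hamiltonian field $\xi_{ij}$ of $\omega_{ij}$ is represented, up to sign, by a variation $\dot K$ for which there is a translation-equivariant family $\dot v_b\in V$ satisfying:

1. $\sum_{e=wb}(\dot K_ev_b+K_e\dot v_b)=0$ for every white $w$;
2. $\dot v_b\in F(\gamma)$ for all $b\in B(\gamma)$, unless $\gamma$ is a translate of one of $\zeta_1,\dots,\zeta_{h-1}$;
3. $\dot v_{b_k}\equiv-\delta_{ik}v_{b_j}\pmod{F_k}$ for $1\le k\le h$.

*Proof.* We construct $u$-equivariant data supported near one strip, satisfying property 2 for all $\gamma\notin\{\zeta_1,\dots,\zeta_{h-1}\}$. Summing over the translates of the strip then proves the lemma. Write $\psi=\psi_j$ and $\phi=\phi_i$.

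*Construction.* Let $R$ be a thin neighbourhood of the closed half-plane to the right of the path $\zeta_1$, containing its strand. The $V$-valued flow $\psi(w)K_ev_b$ is divergence-free at every vertex in $R$. For $p\in R$ off the graph, let $\Omega(p)\in F_h$ be its flux across a path in $R$ from the far right to $p$.

Modulo $F_0$, the function $\Omega$ extends to a potential $\bar\Omega$ on all faces. It equals $0$ on the far right and $\mu(\psi)=\mathbf e_j$ on the far left. So $H=\phi\circ\bar\Omega$ is a periodic potential for $\omega_{ij}$ that vanishes on both sides.

Define $\dot K$ by (4), and put

$$\dot v_b=H(p)v_b-\phi(b)\Omega(p),\qquad p\text{ near }b,$$

omitting the second term if $b$ is outside the strip. When $p$ crosses an edge $wb$, both terms change by the same amount $\pm\psi(w)K_e\phi(b)v_b$. Thus $\dot v_b$ is well defined.

*Property 1.* Suppose $\psi(w)\neq0$. For an edge $e$ at $w$, let $H_e,\Omega_e$ be the averages of the values on its two sides, and let $\Delta_e$ denote the jump across it. Going around $w$,

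$$0=\sum_e\Delta_e(H\Omega)=\pm\psi(w)\sum_eK_e\bigl(\phi(b)\Omega_e+H_ev_b\bigr).$$

Since $\dot v_b=H_ev_b-\phi(b)\Omega_e$, we get $\sum K_e\dot v_b=2\sum K_eH_ev_b=-\sum\dot K_ev_b$.

If $\psi(w)=0$, the potentials are constant around $w$, and it remains to check that $\Omega\sum K_e\phi(b)=0$. The sum vanishes if $w$ is in the strip or to its left. If $w$ is to its right, then $\Omega=0$ near $w$.

*Property 3.* A path to the left of a strand $\gamma$ crosses only edges whose black end lies in $B(\gamma)$. Take $p$ near $b_k$, just to the left of $\zeta_k$, and join it to the far left by such a path. This gives $\Omega(p)\equiv v_{b_j}\pmod{F_k}$, as required.

*Property 2.* Only vertices $b$ in the strip need checking. If $\gamma$ has slope $u$, then $\gamma=\zeta_k$ with $k\ge h$, and we use $\Omega\in F_h$.

Otherwise choose $p$ near $b$ in the region $O$ that lies to the right of $\zeta_1$ and to the left of $\gamma$. This region has no bounded component. Indeed, the counterclockwise boundary of one would follow $\gamma$ forwards and $\zeta_1$ backwards. By consistency, each of its corners would then come later on $\gamma$ than the preceding corner, which is impossible on a closed curve.

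If the two slopes are independent, the strands cross finitely often and $O$ has one unbounded component. If the slopes are opposite, the same holds by periodicity. In both cases this component reaches the far right. Computing $\Omega(p)$ along a path in $O$ gives $\Omega(p)\in F(\gamma)$. ∎

**Lemma 4.** Suppose $P$ is irreducible. A $\Lambda$-endomorphism $\theta$ of $V$ that preserves $F(\zeta)$ for at least one strand of each slope is scalar.

*Proof.* The module $V$ is presented by a square matrix with irreducible determinant, so it is torsion-free of rank one over $\Lambda/(P)$. Hence $\theta$ is a rational function on the curve $P=0$.

For each slope, $F(\zeta)$ is a nonzero finitely generated module over the corresponding ring $\mathbb C[x^{\pm1},y]$. So $\theta$ is integral over the image of that ring. By Lemma 1(c), these rings are the charts along the boundary divisors of the toric surface of $N$. They cover the complete curve, since it avoids the torus-fixed points. Thus $\theta$ has no poles on the normalisation and is constant. ∎

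**Proposition 5.** Near a point of $Z$ where $P$ is irreducible:

- $Z$ is smooth and coisotropic, of codimension $d+\sum(h_A-1)$;
- the $d$ fields $\xi^A_{ij}$ form a basis of its characteristic distribution $\mathcal D=\bigoplus_A\mathcal D_A$;
- the Hamiltonians are constant along $\mathcal D$;
- the map $(c_A)$ is a submersion to a hypersurface $\prod c_A^{h_A}=\pm1$.

*Proof.* Suppose $\sum a^A_{ij}\xi^A_{ij}=0$, and form the same combination $(\dot K,\dot v)$ of the data from Lemma 3. Then $\dot K$ is a gauge variation, so $\dot K_e=(\lambda_w+\lambda_b)K_e$.

By property 1, $\theta(v_b)=\dot v_b+\lambda_bv_b$ defines an endomorphism of $V$. By property 2, it preserves $F(\zeta)$ for the last strand of every bundle, so it is scalar by Lemma 4. Property 3 gives

$$\theta(v_{b_k})\equiv-\sum_{j>k}a^A_{kj}v_{b_j}\pmod{F_k}.$$

Hence all $a^A_{kj}$ vanish.

The differentials $dm_{ij}$ with $i<j$ are therefore independent modulo the differentials of Casimirs. The remaining equations of $Z$ equate the Casimirs within each bundle, and they are independent by (F3). This proves smoothness, the codimension and the last assertion.

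Now take the data of a single $\xi^A_{ij}$ and work with $\epsilon^2=0$. By properties 1 and 2, the assignment $v_b\mapsto v_b+\epsilon\dot v_b$ induces, for every bundle $A'$, a map

$$M_{A'}(K+\epsilon\dot K)\to M_{A'}(K)\otimes\mathbb C[\epsilon]$$

commuting with translation by the slope of $A'$. Both modules are free and the map is the identity modulo $\epsilon$, so it is an isomorphism. The translation thus remains scalar, and $\xi^A_{ij}$ is tangent to $Z$. This proves coisotropy.

Finally, let $q$ be a smooth point of $P=0$, and let $\psi_q,\phi_q$ span the left and right kernels of $K(q)$. Applying them to property 1 gives

$$\psi_q\dot K(q)\phi_q=0.\tag{5}$$

So $\dot P$ vanishes on the curve. It is supported in $N$, so it is a scalar multiple of $P$. ∎

In particular, at these points $Z$ meets each symplectic leaf in a coisotropic submanifold of codimension $d$. The local leaf space of $\mathcal D$ therefore has Poisson rank $2I-2d=2g$, and its dimension is

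$$\dim X-2d-\sum(h_A-1)=2\operatorname{Area}(N)+1-\sum(h_A^2-1).$$

To finish Theorem B(1), it remains to show that $\mathcal D$ has enough rational first integrals. We do this in §6.4.

## 4. Proof of Theorem B(2)

We first check that a move, wherever it is defined, preserves $V$ and all the $F(\zeta)$. It then preserves resonance.

Inserting a 2-valent vertex adds a generator that is either a multiple of an old one or a combination of the neighbours of the split white vertex. The span of the neighbours of the white vertices to the left of a strand does not change.

Up to such insertions, a spider move takes place at a square face $f$ whose two white vertices are trivalent. They impose two relations on four black generators, and the move replaces these by two others with the same span (see [AGPR]). It is an isomorphism on the open set where the $2\times2$ matrix of weights around $f$ is nonsingular. There, any two of the four generators span all four. A strand entering the region of the move passes through at least two of the four black vertices, both before and after the move. So each $F(\zeta)$ is preserved.

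It remains to show that no regular component lies in the locus where this matrix is singular. Suppose one does. Then $\partial f$ is conormal to it, so the field that scales the four edges of $f$ lies in $\mathcal D$. Let the vertices of a lift of $f$ be $w,b,w',b'$. Since the matrix has rank one, (5) becomes

$$\bigl(\alpha\psi_q(w)+\alpha'\psi_q(w')\bigr)\bigl(\beta\phi_q(b)+\beta'\phi_q(b')\bigr)=0$$

with nonzero constants $\alpha,\alpha',\beta,\beta'$. The curve is irreducible, so one factor vanishes identically. After exchanging the colours if necessary, we obtain $\beta v_b+\beta'v_{b'}=0$ in the torsion-free module $V$.

Let $\gamma$ be the zigzag path through $w,b,w'$. The vertex $b'$ is to the left of its strand, since otherwise this simple path would contain all four edges of $f$. By Lemma 1(a), $v_b$ is not a multiple of $v_{b'}$. This is a contradiction.

The same argument applies to the inverse move, and (F4) completes the proof. ∎

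## 5. Bands and the proof of Theorem A

Let $u=(0,1)$. A *band* of order $r$ and period $n$ is a honeycomb annulus whose lift has black vertices $b_{k,j}$ for $0\le k\le r$ and white vertices $w_{k,j}$ for $1\le k\le r$. The index $k$ increases eastwards, $j\in\mathbb Z$ increases upwards, and $u$ acts by $j\mapsto j+n$. The edges join

$$w_{k,j}\quad\text{to}\quad b_{k-1,j},\ b_{k,j},\ b_{k,j+1}.$$

The rest of the graph, the *outer part*, is attached only at the terminals $\ell_j=b_{0,j}$ and $\rho_j=b_{r,j}$. By inserting 2-valent vertices we may keep the two columns of terminals distinct on the torus.

The *mirror band* of order $s$ is the reflection of a band in a vertical line. Its terminals are $\rho_j=b_{0,j}$ and $\ell_j=b_{s,j}$. Following the turning rule gives these zigzag paths:

| | vertical paths | eastbound | westbound |
|---|---|---|---|
| band | $r$ upward | $\ell_j\to\rho_j$ | $\rho_j\to\ell_{j-r}$ |
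| mirror band | $s$ downward | $\ell_j\to\rho_j$ | $\rho_j\to\ell_{j+s}$ |

In both cases $j$ is constant on the black vertices of an eastbound path, and $j-k$ is constant on those of a westbound path. Paths of the same kind do not cross in the band. Paths of different kinds cross at most once in a lift of the band. Eastbound strands pass above the terminals and westbound strands pass below them.

**A model containing bands.** We use a wiring diagram, as in [FM]. A *trivial block* joins each $\ell_j$ to $\rho_j$ through a 2-valent white vertex $w_j$. Adding the edge $w_i\rho_{i+1}$, periodically, transposes the westbound wires $i$ and $i+1$. Adding $w_{i+1}\rho_i$ instead transposes the eastbound wires.

Draw closed geodesics in general position on the torus, one for each eastward slope of $N$. They form $n$ monotone wires. Up to isotopy, such a system is determined by its sequence of transpositions and its total vertical winding. Do the same for the westward slopes. Then concatenate:

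- a trivial block;
- the blocks for the eastbound transpositions;
- the blocks for the westbound transpositions;
- a band with one path for each slope $u$ of $N$;
- a mirror band with one path for each slope $-u$, if there are any.

Glue the ends with the index shift that gives the eastbound wires the correct total winding. The slopes of any dimer model sum to zero, so the westbound wires have the correct total winding too. Call the result $\Gamma_0$. Its faces are discs, because it contains the horizontal rows and a vertical cycle.

In the cover, two eastbound strands cross as straight lines do, and so do two westbound strands. An eastbound and a westbound strand are monotone in opposite directions. The vertical strands are disjoint and cross each nonvertical strand once. So $\Gamma_0$ is consistent, with polygon $N$.

By (F4), moves take $\Gamma$ to $\Gamma_0$. We may also shift the strands of slopes $u$ and $-u$ arbitrarily, compensating on a third slope. So we can arrange that each bundle of slope $\pm u$ lies within one lift of a band or mirror band. Then $A$ forms a band of order $r$, and

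$$\text{the strips of all other bundles of slope }\pm u\text{ lie in its outer part.}\tag{6}$$

We use such a model in Theorem C.

**The replacement.** Let $\Gamma$ be any consistent model containing a band whose period is the width $n$. The band has $n$ eastbound passages. A path of slope $(a,b)$ with $a>0$ uses at least $a$ of them, and these numbers $a$ sum to $n$. The same holds westwards. So every nonvertical strand traverses each lift of the band exactly once, and the other vertical strands stay in the outer part.

Replace the band by the mirror band of order $s=n-r$, keeping the terminals. The faces remain discs. Eastbound connections are unchanged. Since $j+s=(j-r)+n$, each westbound connection changes by the translation $u$. Hence the slopes change exactly as in the definition of $N'$.

In the cover, the new westbound strands are the old ones with successive outer regions shifted by successive multiples of $u$. Consider a pair of eastbound strands, a pair of westbound strands, or a pair involving an outer vertical strand. Each such pair crosses just as some pair did before.

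An eastbound and a westbound strand visit the bands and outer regions in opposite orders. Within an outer region they are segments of old strands, and within a band they cross at most once. Finally, a new vertical strand crosses any other strand at most once. No closed strands or self-crossings arise, so $\Gamma'$ is consistent.

A half turn carries a mirror band to a band and exchanges east and west. A second replacement therefore restores the band of order $r$ with all connections shifted by $u$, which is a Dehn twist. ∎

## 6. The Gale transform and the proof of Theorem C

By Theorem B(2), we may assume that $A$ is a band satisfying (6).

### 6.1. Difference operators

Use the gauge at $w_{k,j}$ to give the edge to $b_{k-1,j}$ the weight $-1$. A hat denotes a preimage in the space $\hat X$ of weightings normalised in this way. Let $Z_A\subset X$ be the locus where $A$ is resonant.

Let $(Tv)_j=v_{j+1}$. The relations in the band read $v_{k-1}=L_kv_k$, where $L_k=a+a'T$ has $n$-periodic, nowhere zero coefficients. Thus

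$$v(\ell)=L\,v(\rho),\qquad L=L_1\cdots L_r .$$

In the mirror band we have likewise $v(\rho)=G\,v(\ell)$, with $G=G_1\cdots G_s$.

The dual of $M_A$ is the $r$-dimensional space $\ker L$ of sequences, on which $x$ acts as $T^n$. Divide $1-T^n/c$ on the right by $L$. The remainder has order less than $r$, so it kills $\ker L$ only if it is zero. Hence $A$ is resonant with eigenvalue $c$ exactly when

$$GL=LG=1-T^n/c\tag{7}$$

for a periodic operator $G$ of order $s$. The two products agree because $T^n$ is central. This condition is symmetric in $L$ and $G$. It is the Gale duality of superperiodic difference operators [MOST, Kr].

Let $\mathfrak B$ be the group of $n$-periodic upper triangular $\mathbb Z\times\mathbb Z$ matrices with invertible diagonal. Put

$$\mathfrak A=\{\text{outer weights}\}\times\mathfrak B\times\mathbb C^*.$$

All functions on $\mathfrak A$ used below involve finitely many entries. Define maps from $\hat X$ and $\hat X'$ to $\mathfrak A$ by

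$$\pi=(K_{\rm out},L,c),\qquad \pi'=(K_{\rm out},G^{-1},c),$$

where $c$ is the eigenvalue of $x$ on the first vertical path of the band. Define

$$\tau(K_{\rm out},S,c)=\bigl(K_{\rm out},\,S(1-T^n/c)^{-1},\,c\bigr).$$

This automorphism of $\mathfrak A$ commutes with gauge transformations and with the rescaling of $x$ and $y$.

Let $Y\subset\mathfrak A$ be the locus where $S$ has order at most $r$ and $S^{-1}(1-T^n/c)$ has order at most $s$. Both leading coefficients are then nowhere zero. By (7), $\pi$ maps $\hat Z_A$ to $Y$, and $\pi'$ maps the corresponding locus for $\Gamma'$ to $Y'=\tau(Y)$.

**Lemma 6.** The map $\hat Z_A\to Y$ is smooth and surjective, with irreducible fibres. Modulo gauge at the interior black vertices, the fibres have dimension $\binom r2$. The same holds for $\Gamma'$, with $s$ in place of $r$.

*Proof.* A factorisation of $L$ gives the flag $W_k=\ker(L_{r-k+1}\cdots L_r)$ in $\ker L$. Restriction of $W_k$ to any $k$ consecutive integers is bijective. Call such flags generic.

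Over $Y$, every subspace of $\ker L$ is $T^n$-invariant. So genericity consists of finitely many nonempty open conditions. For a generic flag, $W_k$ is the kernel of a unique monic periodic operator of order $k$, whose constant term is nowhere zero. Successive division gives a factorisation of $L$, unique up to interior gauge. Thus $\hat Z_A$ is a torus bundle over a fibrewise dense open subset of a flag bundle over $Y$. ∎

### 6.2. The other bundles and the spectral curve

**Lemma 7.** Let weightings of $\Gamma$ and $\Gamma'$ have the same outer weights and satisfy (7). Then every other bundle is resonant in $\Gamma$ if and only if it is resonant in $\Gamma'$. Moreover, (2) holds.

*Proof.* For vertical bundles the first claim follows from (6).

For any bundle $A'$, the dual of $M_{A'}$ consists of the functions $\phi$ on the black vertices of its strip, extended by zero, that satisfy the relations at its white vertices. A nonvertical strip meets a column of terminals in an interval $J$. We have $|J|\le n$, because the strip is disjoint from its translate by $u$. Write $S_{J,J'}$ for a submatrix of $S$.

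For an eastbound strip, eliminating the interior of the band or mirror band leaves the equations

$$\phi(\ell)|_J=L_{J,J}\,\phi(\rho)|_J\quad\text{in }\Gamma,\qquad \phi(\rho)|_J=G_{J,J}\,\phi(\ell)|_J\quad\text{in }\Gamma'.$$

By triangularity and $|J|\le n$, we have $L_{J,J}G_{J,J}=(LG)_{J,J}=1$. So the two solution spaces agree.

For a westbound strip, the equations are

$$\phi(\ell)|_J=L_{J,J+r}\,\phi(\rho)|_{J+r},\qquad \phi(\rho)|_{J+r}=G_{J+r,J+n}\,\phi(\ell)|_{J+n}.$$

A nonzero product $L_{i,k+r}G_{k+r,l+n}$ requires $l\le k\le i$. Therefore

$$L_{J,J+r}G_{J+r,J+n}=(LG)_{J,J+n}=-c^{-1}.$$

So the solution spaces agree after shifting successive outer regions and rescaling on them by successive powers of $-c$. The translation operator changes only by a scalar, and resonance is preserved.

For (2), regard $L$ and $G$ as $n\times n$ matrices over $\mathbb C[x^{\pm1}]$. Eliminating the interiors of the bands gives

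$$P\doteq\det\begin{pmatrix}K_{\rm out}\\ y\,v(\ell)-L\,v(\rho)\end{pmatrix},\qquad P'\doteq\det\begin{pmatrix}K_{\rm out}\\ y\,G\,v(\ell)-v(\rho)\end{pmatrix}.$$

Here the lower rows are written as linear forms, and $K_{\rm out}$ does not involve $y$. The first determinant has nonzero constant term in $y$, as in Lemma 1(c). Multiply the lower rows of the second matrix by $L$. Since $\det L\doteq(1-x/c)^r$, we get

$$(1-x/c)^rP'(x,y)\doteq P\bigl(x,(1-x/c)y\bigr).\qquad∎$$

By Lemmas 6 and 7, $\hat Z$ and $\hat Z'$ are the full preimages of closed subsets $\mathcal W\subset Y$ and $\tau(\mathcal W)\subset Y'$. The irreducible components of these four varieties correspond.

Regular components correspond to regular components. Indeed, there are at least three bundles, so by Proposition 5 the $c_{A'}$ are distinct at a general point of a regular component. Then $P_0$ vanishes to order exactly $r$ at $c$, and $x-c$ does not divide $P'$. The substitution $y\mapsto(1-x/c)y$ is an automorphism of $\Lambda[(x-c)^{-1}]$, so $P'$ is irreducible. The converse follows by symmetry.

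### 6.3. Poisson brackets

Give $\mathfrak B$ the standard Poisson–Lie bracket on periodic difference operators (see [FM, Iz]):

$$\{S_{ij},S_{kl}\}=\tfrac12\sum_{t\in n\mathbb Z}\bigl(\operatorname{sgn}(k+t-i)+\operatorname{sgn}(l+t-j)\bigr)S_{i,l+t}S_{k+t,j}.\tag{8}$$

The sum is finite. Multiplication is Poisson, because the signs involving the intermediate indices cancel in a product. Hence inversion is anti-Poisson. We need two further properties.

*Operators of order at most $r$ form a Poisson subvariety.* Suppose $j-i>r$. On this subvariety, a nonzero product in (8) has $l+t<j$ and $k+t>i$, so the two signs cancel.

*The bracket vanishes at every $S=\sum_\alpha f_\alpha T^{\alpha n}$ with constant coefficients $f_\alpha$.* By periodicity, it suffices to take $k=j$ and $l=i+\nu n$. The sum in (8) is then

$$\sum_{\alpha+\beta=\nu}\bigl(\operatorname{sgn}(j-i-\alpha n)-\operatorname{sgn}(j-i-\beta n)\bigr)f_\alpha f_\beta=0 .$$

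Consequently, multiplication by $(1-T^n/c)^{\pm1}$ is Poisson.

Next we lift (3) to $\hat X$ by choosing a first edge at each vertex. At a black vertex of the band, including a terminal, divide the edges into a western and an eastern group. The terms of (3) that mix the two groups sum to zero on cycles, because the two group totals are opposite. We drop these terms.

The lifted bracket is then the product of a bracket on the outer weights and one on each factor $L_k$. The outer bracket is the same for $\Gamma$ and $\Gamma'$. On $L_k=a+a'T$, the only nonzero brackets are

$$\{a_i,a'_j\}=\tfrac12(\delta_{i,j}-\delta_{i,j+1})\,a_ia'_j,$$

with indices modulo $n$. This is (8) for first-order operators, and $c$ is a Casimir for it.

Give $\mathfrak A$ the product bracket, with $c$ a Casimir. Then $\pi$ is Poisson. So is $\pi'$, because reflection and inversion each reverse the sign. By the two properties above, **$\tau$ is a Poisson automorphism, and $Y$ and $Y'$ are Poisson subvarieties.**

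### 6.4. End of the proofs of Theorems C and B(1)

Let $Z_0$ be a regular component and put $\mathcal W_0=\pi(\hat Z_0)$.

The matrix of $T^n$ on $\ker L$, in the basis of initial values, is a function of $L$. It is conjugate to the transpose of $m$. So the equations $m=c$ of $\hat Z_A$ are generated by pullbacks of functions vanishing on $Y$. Since $Y$ is a Poisson subvariety, their Hamiltonian fields are tangent to the fibres of $\pi$. Comparing dimensions in Proposition 5 and Lemma 6 shows that the general leaves of $\mathcal D_A$ are open parts of the images of these fibres in $X$.

It follows that every element of $\mathcal R(Z_0)$ descends to $\mathcal W_0$. Moreover, $\hat Z_A\to Y$ is smooth, so at a general point the conormal space of $\hat Z_0$ is the pullback of the conormal space of $\mathcal W_0$ in $\mathfrak A$.

As $\pi$ is Poisson, $\mathcal R(Z_0)$ is therefore the field of gauge-invariant rational functions on $\mathcal W_0$ that are killed by the Hamiltonian fields of the ideal of $\mathcal W_0$. Its bracket is computed using extensions to $\mathfrak A$. The same description holds for $Z_0'$ and $\tau(\mathcal W_0)$. Hence $\tau$ induces a Poisson isomorphism $\mathcal R(Z_0)\cong\mathcal R(Z_0')$.

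By (2), the two sets of Hamiltonians generate the same field over the Casimirs. This proves Theorem C. ∎

For Theorem B(1), we use the standard fact that a foliation whose general leaves are algebraic is generically given by the fibres of a rational map [AD, Lemma 3.2].

We claim that each $\mathcal D_A$ has algebraic leaves. We have just shown this when $0<r<n$, and Theorem B(2) lets us use a different model for each bundle. The argument also applies when $r=n$, with $G$ of order zero in (7), since it does not use $\Gamma'$. The case $r>n$ cannot be resonant, since $\ker(T^n-c)$ has dimension $n$.

Thus, on a dense open subset of $Z_0$, the $\mathcal D_A$ are given by smooth morphisms $f_1,\dots,f_\kappa$. For a point $z$ in this subset, consider the chains

$$z=z_0,z_1,\dots,z_\kappa\qquad\text{with}\qquad f_k(z_{k-1})=f_k(z_k).$$

They form a smooth variety of dimension $d$. Since $\mathcal D=\bigoplus\mathcal D_A$, the endpoint map is an immersion into the leaf of $\mathcal D$ through $z$, near the constant chain. That leaf has dimension $d$, so it is algebraic.

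Therefore $\mathcal R(Z_0)$ has transcendence degree $\dim Z_0-d$. The computation at the end of §3 now proves Theorem B(1). ∎

## 7. Proof of Theorem B(3)

We use an algebraic form of Fock's inverse spectral construction [Fo].

Let $Q=0$ be the given curve, and let $\Sigma$ be its complete normalisation, of genus $g_\Sigma$. The multiplicities on each boundary divisor add up to the length of the corresponding side, so every branch is transverse to the boundary. Assign the $h_A$ branches at the point belonging to $A$ bijectively to the zigzag paths of $A$. This gives distinct points $p_\zeta\in\Sigma$. The monomial $\chi^t$, for $t\in\mathbb Z^2$, has divisor $\sum_\zeta\det([\zeta],t)\,p_\zeta$.

Attach divisors $D$ to the regions cut out by the strands. Start with $0$ at the centre of one face, and add $p_\zeta$ on crossing a lift of $\zeta$ from left to right. Faces, black vertices and white vertices get divisors of degrees $0$, $1$ and $-1$ respectively. Also $D_{b+t}=D_b-\operatorname{div}\chi^t$.

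Choose a line bundle $\mathcal L$ of degree $g_\Sigma-1$ with $H^0(\mathcal L(D_f))=0$ for every face $f$. A general one works, since the $D_f$ lie in finitely many linear equivalence classes. By Riemann–Roch, $\mathcal L(D_b)$ has a unique nonzero section $\sigma_b$ up to scale. We choose these so that $\sigma_{b+t}=\chi^t\sigma_b$. If $b$ lies on $\zeta$, then $\sigma_b$ has the full allowed pole order at $p_\zeta$, because $D_b-p_\zeta$ is the divisor of a face.

**The weights.** Let $w$ have valency $k$. By (F1), the strands around $w$ give distinct points $p_1,\dots,p_k$. Its neighbours have divisors $D_w+p_i+p_{i+1}$. Their $k$ sections lie in $H^0(\mathcal L(D_w+\sum p_i))$, which has dimension $k-1$. So they satisfy a nontrivial relation $\sum K_e\sigma_b=0$.

At each $p_i$, exactly two consecutive sections have full pole order. If one coefficient vanished, all would vanish. So the $K_e$ define a weighting, which we take to be periodic. Its polynomial $P$ vanishes on the curve and has Newton polygon $N$. Hence $P\doteq Q$.

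**Resonance.** Let $A=\{\zeta_1,\dots,\zeta_h\}$. For black $b$ in the strip, the coefficient of $p_{\zeta_j}$ in $D_b$ takes one value $\nu_j$ to the right of the strand $\zeta_j$. It is smaller at every vertex to the left of that strand.

Let $\varphi_j(b)$ be the coefficient of the pole of order $\nu_j$ of $\sigma_b$ at $p_{\zeta_j}$. Then $\varphi_j$ satisfies the relations of the strip, with multiplier $x(p_{\zeta_j})$, which is the same for all $j$. It vanishes to the left of $\zeta_j$ and is nonzero on $\zeta_j$. So these $h$ solutions are independent, and $A$ is resonant.

Irreducibility is an open condition for polynomials with fixed Newton polygon. Thus this weighting lies on a regular component.

**Integrability.** Consider the polynomials with the same boundary coefficients as $Q$ and multiplicity at least $h_A$ at each of the given boundary points. In the coordinates of Lemma 1(c), the conditions at such a point say that $(x-c_A)^{h_A-k}$ divides the coefficient of $y^k$ for $0<k<h_A$. In total these are $d$ affine-linear conditions on $I$ interior coefficients. They define a nonempty affine space of dimension at least $g$.

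A dense open subset of this space satisfies the hypotheses on $Q$. Each polynomial in that subset is therefore realised by a point of $Z$, always with the same values of the Casimirs. So at some point where $P$ is irreducible, the Hamiltonians have rank at least $g$ on the intersection of $Z$ with a symplectic leaf.

By Proposition 5 and semicontinuity, the same holds at a general point of that component. The Hamiltonians descend to the reduced leaves, which have dimension $2g$, and they commute there. Hence this component is completely integrable. ∎
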